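\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm-}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Isotropic $L_p$ dual Minkowski problem]{The threshold $q-p=n$ in the isotropic $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Ivaki showed that $h^{p-1}|Dh|^{n+1-q}\mathcal{K}=1$ characterizes the unit sphere in $\Rn$ when $-n-1<p\leq -1$ and $n\leq q\leq n+1$. We raise the upper bound on $p$ to $q-n$ when $q$ is close to $n+1$, and to $q-n-\eta$ when $q\geq n+\eta$ and $n\geq n_0(\eta)$. We also prove uniqueness whenever $q\leq\min\{p+n,(n+1)p\}$ and $p\neq q$. No symmetry is assumed in these results. The threshold $q-p=n$ is sharp in all of them.
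\end{abstract}
\maketitle

\section{Introduction}
This paper asks for which exponents the unit sphere is the only solution of
\begin{equation}\label{eq}
h^{p-1}|Dh|^{n+1-q}\mathcal{K}=1\quad\text{on }\Sn,
\end{equation}
the isotropic case of the $L_p$ dual Minkowski problem of Lutwak, Yang and Zhang \cite{LYZ18}. By a \emph{solution} we mean a smooth, closed, convex hypersurface in $\Rn$ whose support function $h$ and Gauss curvature $\mathcal K$ are positive and satisfy \eqref{eq}. We use the same word for the body that it bounds. Polarity exchanges the exponents $(p,q)$ and $(-q,-p)$, so each statement below has a polar counterpart.

The earlier results most relevant to us are the following:
\begin{itemize}
\item \cite{HZ18}, uniqueness for $p>q$;
\item \cite{BCD17}, uniqueness for $-n-1<p<1$ and $q=n+1$ (see also \cite{Sar22});
\item \cite{CL21,LW23}, uniqueness for $1\leq p<q\leq n+1$, except at $(1,n+1)$;
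\item \cite{IM23}, uniqueness among origin-symmetric solutions for $-n-1\leq p<q\leq n+1$, except at $(-n-1,n+1)$;
\item \cite{LW23}, uniqueness for $-n-1<p\leq -1$ and $q$ in an explicit interval with left endpoint $n+1$;
\item \cite{BCLS25}, uniqueness for $-1<p<1$ and $|q-n-1|<\ep(n,p)$ (see also \cite{CTW26});
\item \cite{CCL21}, non-uniqueness in several ranges with $q-p>2(n+1)$;
\item \cite{LW22,Tao26}, the classification for $n=1$.
\end{itemize}
Our starting point is the theorem of Hu and Ivaki \cite{HI24}.

\begin{thm-}
Let $n\geq2$. If $-n-1<p\leq-1$ and $n\leq q\leq n+1$, or if $-n-1\leq p\leq -n$ and $1\leq q<n+1$, then every solution of \eqref{eq} is the unit sphere.
\end{thm-}

These two rectangles lie in the triangle
\[
T:=\{(p,q):\ p\geq -n-1,\ q\leq n+1,\ q-p\geq n\}.
\]
Uniqueness fails at its vertices $(1,n+1)$, $(-n-1,-1)$ and $(-n-1,n+1)$, because of translated unit balls, their polars, and centred ellipsoids, respectively. Our main result approaches the line $q-p=n$ from both sides.

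\begin{thm}\label{main}
Let $n\geq 2$ and $p\neq q$, and assume that $(p,q)$ is not a vertex of $T$. Suppose that $(p,q)$ or $(-q,-p)$ satisfies one of the following:
\begin{enumerate}
\item $q\leq\min\{p+n,(n+1)p\}$;
\item $-n-1\leq p\leq q-n-\eta$ and $n+\eta\leq q\leq n+1$, where $\eta\in(0,1)$ is arbitrary and $n\geq n_0(\eta)$;
\item $-n-1\leq p\leq q-n$ and $n+1-\ep_0\leq q\leq n+1$, where $\ep_0>0$ depends only on $n$.
\end{enumerate}
Then every solution of \eqref{eq} is the unit sphere.
\end{thm}

Case (1) extends \cite{CL21,LW23} both to $p<1$ and to arbitrarily large $q$. Case (2) includes, in high dimensions, the dual Minkowski problem $p=0$ with $n+\eta\leq q\leq n+1$. What case (3) adds to \cite{BCLS25} is that $\ep_0$ does not depend on $p$, so that $p$ reaches $q-n$. With one symmetry, we can treat all of $T$.

\begin{thm}\label{sym}
Let $n\geq2$, and let $(p,q)\in T$ be different from the vertices. If a solution of \eqref{eq} is invariant under the reflection in some line through the origin, then it is the unit sphere.
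\end{thm}

The line $q-p=n$ cannot be crossed in either theorem.

\begin{thm}\label{bif}
Let $n\geq2$ and $p_0\notin\{-n-1,1\}$. For $(p,q)$ sufficiently close to $(p_0,p_0+n)$, equation \eqref{eq} has a non-spherical, rotationally symmetric solution if either
\begin{enumerate}
\item $-n-1<p_0<1$ and $q-p<n$,
\item or $p_0\notin[-n-1,1]$ and $q-p>n$.
\end{enumerate}
\end{thm}

In particular, for $n\leq q<n+1$ the bound $p\leq -1$ of Hu and Ivaki cannot be improved beyond $p\leq q-n$, and origin-symmetry cannot be dropped from the result of \cite{IM23}.

We expect Theorem \ref{sym} to hold without the symmetry assumption, but we have not proved this; cases (2) and (3) of Theorem \ref{main} are as far as we get. The constant $\ep_0$ comes from a compactness argument and is not explicit. In the half-plane $q-p<n$, case (1) and its polar leave only the diagonal and the open triangle with vertices $(0,0)$, $(1,n+1)$, $(-n-1,-1)$. For $n=1$ uniqueness fails throughout that triangle \cite{LW22}. For $n\geq2$ we prove this only near its upper side.

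\section{Background}
\subsection{Convex geometry}
We refer to \cite{Sch14} for the standard facts used here. Let $\bn$ be the connection of the round sphere and $\mu$ its rotation-invariant \emph{probability} measure. For vectors $z,w$ we abbreviate $z_w=\langle z,w\rangle$. Let $K$ be a smooth convex body with positive curvature and support function $h>0$, and set
\[
X=Dh=\bn h+hx,\quad r=|X|,\quad c=\frac hr,\quad A=\bn^2h+hI,\quad \sigma_n=\det A.
\]
With $a:=n+1+p$ and $b:=n+1-q$, equation \eqref{eq} reads
\begin{equation}\label{MA}
\sigma_n=h^{p-1}r^b.
\end{equation}
The map $x\mapsto X/r$ is a diffeomorphism of $\Sn$ with Jacobian $h\sigma_n/r^{n+1}$. The surface area measure of $K$ is $|\Sn|\sigma_nd\mu$, and hence
\begin{equation}\label{closed}
\int x\,\sigma_n\,d\mu=0.
\end{equation}
Passing to the polar body $K^\ast$ exchanges $a$ and $b$ and preserves $T$.

We write $\PP$ for the probability measure proportional to the cone-volume measure $h\sigma_nd\mu$, and $\E$ for its expectation. Let $\tilde h$ be the support function of $K$ with respect to its centroid. Then $\E(\tilde h/h)=1$ by \eqref{closed}. Minkowski's bound for the centroid and Markov's inequality give
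\begin{equation}\label{centroid}
\tilde h(x)\geq\frac{h(x)+h(-x)}{n+2},\qquad \PP(h<\lambda\tilde h)\leq\lambda\quad\forall\lambda>0.
\end{equation}
We also need
\begin{equation}\label{moments}
\E r^{-\gamma}\leq C_\gamma(\E r)^{-\gamma}\quad(0\leq\gamma<1),\qquad \max r\leq5(n+1)\E r,
\end{equation}
where $C_\gamma$ is independent of $n$ and locally bounded in $\gamma$. To see this, note that a uniformly distributed point $Z$ of $K$ has the law of $UX$, where $U\in[0,1]$ is independent of $X$ and has density $(n+1)U^n$. The first estimate thus follows from Gu\'edon's inequality \cite{Gue99}, which says that $\E|Z|\leq\frac{C}{1-\gamma}(\E|Z|^{-\gamma})^{-1/\gamma}$ for every log-concave random vector $Z$ and $0<\gamma<1$, with $C$ absolute. For the second, let $X_0\in K$. The set $\frac{n}{n+1}K+\frac1{n+1}X_0$ occupies at least a quarter of $K$. So the mean of $|\cdot|$ over it is at most $4\E r$, while it is at least $\frac{|X_0|}{n+1}-\E r$.

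\subsection{The inequality of Hu and Ivaki}
Let $K$ be a solution with $p>-n-1$ and $0\leq b\leq1$, and put $Y=r^{-b}\bn h$. In the proof of \cite[Theorem 1.1]{HI24}, the local Brunn--Minkowski inequality is used to show that
\begin{equation}\label{HI}
\E(r^{-b}X)=\frac an\E Y,\qquad \E|Y-\E Y|^2\leq\frac{p+1}{n}|\E Y|^2.
\end{equation}
Both relations are invariant under dilations of $K$. For $p\leq -1$ they give uniqueness. For $p>-1$ we will use them as a statement that $Y$ is almost constant.

\subsection{Two auxiliary functions}
For $j\in\mathbb R$ and $0<c\leq1$, define
\begin{align*}
\alpha_j(c)&=n(c^{1+j}-c^2)+(p-j)(1-c^2),\\
\beta_j(c)&=n(c^{1-j}-c^2)-(q-j)(1-c^2).
\end{align*}

\begin{lemma}\label{signs}
Assume that $(p,q)$ is not a vertex of $T$.
\begin{enumerate}
\item If $p\geq1$ and $q-p\leq n$, then for some $j\geq1$ we have $\alpha_j,\beta_j\geq0$ and $\alpha_j+\beta_j>0$ on $(0,1)$.
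\item If $(p,q)\in T$, then for some $j$ we have $\alpha_j,\beta_j<0$ on $(0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal B_\kappa(z)=z^\kappa-1-\kappa(z-1)$. On $(0,1)$ this is negative for $\kappa\in(0,1)$ and positive for $\kappa\notin[0,1]$. With $j=\frac{p+q}{n+2}$,
\begin{align*}
\alpha_j&=n\mathcal B_{(1+j)/2}(c^2)+\tfrac12(n+p-q)(1-c^2),\\
\beta_j&=n\mathcal B_{(1-j)/2}(c^2)+\tfrac12(n+p-q)(1-c^2).
\end{align*}
This proves (2), where $|j|<1$, and it proves (1) if $p+q>n+2$. In the remaining case of (1) we have $b\geq0$, and we use $\alpha_1=(p-1)(1-c^2)$ and $\beta_1=b(1-c^2)$.
\end{proof}

\section{Uniqueness}
\subsection{A maximum principle}
Case (1) of Theorem \ref{main} is proved by the $P$-function method, in the spirit of \cite{Mod85}. For a solution, put $t=\log h$, $s=\log r$, $P=\bn t$, $g=A/h$ and $\cL f=\tr(g^{-1}\bn^2f)$. Then
\[
c^2|P|^2=1-c^2,\quad \bn s=c^2gP,\quad \bn^2t=g-I-P\otimes P,\quad \det g=\frac{h^p}{c^{n+1}r^q}.
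\]
The Codazzi equation gives $\frac12\bn^2r^2=\bn_{\bn h}A+A^2-hA$. Differentiating \eqref{MA}, we obtain
\begin{equation}\label{Lst}
\begin{aligned}
\cL t&=n-\tr g^{-1}-\langle g^{-1}P,P\rangle,\\
\cL s&=c^2(\tr g-n)+(p-1)(1-c^2)+(n-1-q)c^4\langle gP,P\rangle.
\end{aligned}
\end{equation}

\begin{lemma}\label{Pfunction}
Let $0<p<q$ and $j\geq1$. Define
\[
k=\frac{p+(n-1)j}{n},\quad l=\frac{q+(n-1)j}{n},\quad \Phi=\frac{r^l}{l}-\frac{h^k}{k},\quad y=\frac{h^k}{r^l}.
\]
Then, for a constant $C$ depending on the solution,
\[
r^{-l}\cL\Phi+C|\bn\Phi|\geq\frac{n-1}{n}\big(\alpha_j(c)+y\beta_j(c)\big).
\]
\end{lemma}
\begin{proof}
We have $r^{-l}\bn\Phi=(c^2g-yI)P$ and, by \eqref{Lst},
\begin{equation}\label{LPhi}
\begin{aligned}
r^{-l}\cL\Phi={}&c^2(\tr g-n)+y(\tr g^{-1}-n)+(p-1)(1-c^2)\\
&+(n-1-q+l)c^4\langle gP,P\rangle+(1-k)y\langle g^{-1}P,P\rangle.
\end{aligned}
\end{equation}
We compare $g$ with
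\[
g_0=yc^{-1-j}\Big(I+\frac{c^{j-1}-1}{c^{-2}-1}P\otimes P\Big),
\]
where the fraction extends continuously to $c=1$. Its eigenvalue is $yc^{-2}$ on $P$ and $yc^{-1-j}$ on $P^\perp$. Since $y^n=c^{(n-1)j}h^p/r^q$, we have $\det g_0=\det g$. Moreover, $(g-g_0)P$ and $(g^{-1}-g_0^{-1})P$ are $O(|\bn\Phi|)$. By the arithmetic-geometric mean inequality,
\[
\tr\big(g_0^{-1}(g-g_0)\big)\geq0,\qquad \tr\big(g_0(g^{-1}-g_0^{-1})\big)\geq0.
\]
Each of $g_0^{\pm1}$ is a positive multiple of $I$ plus a bounded multiple of $P\otimes P$. Hence $\tr g^{\pm1}\geq\tr g_0^{\pm1}-C|\bn\Phi|$. Up to $C|\bn\Phi|$, the right-hand side of \eqref{LPhi} is therefore bounded below by its value at $g_0$, which is
\[
(n-1)\big(y(c^{1-j}-1)+c^{1+j}-c^2\big)+(1-c^2)\big(p-k+(n-1-q+l)y\big).
\]
It remains to insert $p-k=\frac{n-1}n(p-j)$ and $q-l=\frac{n-1}n(q-j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (1)]
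By \cite{HZ18} we may assume $p<q$, and then $p>0$. It suffices to show that $c\equiv1$: then $h$ is constant, and $h=1$ because $p\neq q$.

If $p\geq1$, choose $j$ by Lemma \ref{signs}(1). By the strong maximum principle $\Phi$ is constant. Then $\alpha_j+y\beta_j\leq 0$, which forces $c\equiv1$.

Now let $p<1$ and take $j=1$, so that $y^n=\det(c^2g)$ and
\[
\alpha_1+y\beta_1=(p-1+by)(1-c^2).
\]
Since $q\leq(n+1)p$, the factor $p-1+by$ is positive where $y>p/q$. We locate a maximum of $\Phi$ in this region with a second function, which resembles the one in the gradient estimate of \cite{CTW26}. Let $\ell_0>0$ be a lower bound for the eigenvalues of $c^2g$ on $\Sn$. At critical points of $h$ we have $y=h^{k-l}$. By Sard's theorem we can thus choose
\[
\frac pq<\gamma<\min\Big\{\frac kl,\frac{p+(n-1)\ell_0}{q}\Big\}
\]
such that $y\neq\gamma$ at all critical points of $h$. Note that $\gamma<1$.

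Let $x_0$ be a maximum point of $s-\gamma t$. We claim that $y(x_0)>\gamma$. If $P=0$ at $x_0$, then $\bn^2(s-\gamma t)=(g-\gamma I)(g-I)\leq0$. So $g\geq\gamma I$, and the claim follows from $y\neq\gamma$. If $P\neq0$, then $c^2gP=\gamma P$. Let $\ell$ be the geometric mean of the eigenvalues of $c^2g$ on $P^\perp$. By \eqref{Lst} and the arithmetic-geometric mean inequality,
\[
0\geq\cL(s-\gamma t)\geq(n-1)c^2\frac{(\ell-\gamma)(\ell-1)}{\ell}+(1-c^2)\big((n-1)\ell+p-q\gamma\big).
\]
The last term is positive. Hence $\ell>\gamma$ and $y^n=\gamma\ell^{n-1}>\gamma^n$, as claimed.

Regard $\Phi$ and $y$ as functions of $(t,s)\in\mathbb R^2$. Along a line $s=\gamma t+d$, the function $y$ increases from $0$ to $\infty$, and $d\Phi/dt=r^l(\gamma-y)$. So on this line $\Phi$ attains its minimum $\varphi(d)$ exactly where $y=\gamma$. The function $\varphi$ is increasing, because $\partial_s\Phi>0$. Consequently, for every $x\in\Sn$ with $y(x)=\gamma$,
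\[
\Phi(x_0)>\varphi\big((s-\gamma t)(x_0)\big)\geq\varphi\big((s-\gamma t)(x)\big)=\Phi(x).
\]
The maximum points of $\Phi$ on the compact set $\{y\geq\gamma\}\subset\Sn$ therefore lie in $\{y>\gamma\}$. They form a closed set, which is also open by Lemma \ref{Pfunction} and the strong maximum principle. Thus $\Phi$ is constant and $y>\gamma$ on $\Sn$, and again $c\equiv1$.
\end{proof}

\subsection{Solutions with a symmetry}
The functions $\alpha_j,\beta_j$ also govern the other side of the line $q-p=n$.

\begin{lemma}\label{revolution}
Theorem \ref{sym} holds for bodies of revolution whose axis contains the origin.
\end{lemma}
\begin{proof}
Let $\theta$ and $\phi$ be the angles that $x$ and $X$ make with the oriented axis. Then $\theta\mapsto\phi$ is an increasing diffeomorphism of $[0,\pi]$. With $\omega=\phi-\theta$ we have $|\omega|<\pi/2$, $c=\cos\omega$, $h'=h\tan\omega$ and $r'=r\phi'\tan\omega$. Equation \eqref{MA} becomes
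\[
r^q\phi'\sin^{n-1}\phi=h^p\sin^{n-1}\theta=:J.
\]
Consider
\begin{align*}
G_1&=h^p\sin^n\theta\cos\theta-r^q\sin^n\phi\cos\phi,\\
G_2&=h^{p-j}\sin^n\theta-r^{q-j}\sin^n\phi.
\end{align*}
Using $\cos^2\theta-\cos^2\phi=\tan\omega\,(\sin\theta\cos\theta+\sin\phi\cos\phi)$, we find
\begin{equation}\label{G1}
G_1'=J\tan\omega\,(a\sin\theta\cos\theta+b\sin\phi\cos\phi).
\end{equation}
Next,
\begin{align*}
G_2'/J={}&h^{-j}\big(n\cos\theta+(p-j)\tan\omega\sin\theta\big)\\
&-r^{-j}\big(n\cos\phi+(q-j)\tan\omega\sin\phi\big).
\end{align*}
Since $\sin\omega\cos\theta=\sin\phi-c\sin\theta$ and $\sin\omega\cos\phi=c\sin\phi-\sin\theta$, this gives
\begin{equation}\label{G2}
c\sin\omega\;G_2'=J\big(h^{-j}\alpha_j(c)\sin\theta+r^{-j}\beta_j(c)\sin\phi\big).
\end{equation}

Choose $j$ by Lemma \ref{signs}(2). As $G_2(0)=G_2(\pi)=0$, Rolle's theorem and \eqref{G2} yield a zero $\theta_\ast\in(0,\pi)$ of $\omega$. Reversing the axis if necessary, we may assume $\theta_\ast\leq\pi/2$.

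Suppose that $(\theta_0,\theta_1)\subset(0,\theta_\ast)$ is a maximal interval on which $\omega>0$. At zeros of $\omega$ we have $G_1=r^q\omega'\sin^n\theta\cos\theta$, so $G_1(\theta_0)\geq0\geq G_1(\theta_1)$. But $\theta,\phi\in(0,\pi/2)$ on this interval, and $a,b\geq0$ are not both zero. So $G_1'>0$ by \eqref{G1}, a contradiction. Intervals on which $\omega<0$ are excluded in the same way. Hence $\omega=0$ and $h=1$ on $[0,\theta_\ast]$. On $(0,\pi)$, \eqref{MA} is a regular second-order ODE for $h$, and so $h\equiv1$.
\end{proof}

We reduce Theorem \ref{sym} to this lemma by Steiner symmetrization. Its use for such equations is due to Saroglou \cite{Sar22}, and the inclusion for sections of polar bodies is that of Meyer and Pajor \cite{MP90}.

\begin{proof}[Proof of Theorem \ref{sym}]
By polarity we may assume $b>0$. Let $e$ be a unit vector orthogonal to the line, and let $\Omega$ be the projection of $K$ onto $e^\perp$. Write
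\[
K=\{\xi+ze:\ \xi\in\Omega,\ -v(\xi)\leq z\leq u(\xi)\}.
\]
The functions $u,v$ are concave, and they are continuous on $\Omega$ by strict convexity. For $\lambda\in[0,1]$, let $K_\lambda$ be the convex body obtained by replacing $u$ with $(1-\lambda)u+\lambda v$ and $v$ with $(1-\lambda)v+\lambda u$. Each chord is translated by $\lambda(v-u)e$. So the support function of $K_\lambda$ is uniformly Lipschitz in $\lambda$, and its right derivative at $0$ is $\dot h(x)=x_e\,(v-u)(\xi)$, where $\xi$ is the projection of $X(x)$.

For a body $L$, put $L[z]=\{\xi\in e^\perp:\xi+ze\in L\}$. The definition of the polar body gives
\[
K_\lambda^\ast[z]\supset(1-\lambda)K^\ast[z]+\lambda K^\ast[-z].
\]
Let $B\subset e^\perp$ be a ball centred at the origin. The reflection in the line maps $K^\ast[z]\cap B$ onto $K^\ast[-z]\cap B$. By the Brunn--Minkowski inequality, $|K^\ast_\lambda[z]\cap B|\geq|K^\ast[z]\cap B|$. It follows that $\int_{K_\lambda^\ast}\psi\geq\int_{K^\ast}\psi$ for every bounded, radial, non-increasing $\psi\geq0$. We take $\psi=\min\{|\cdot|^{-a},(2\max h)^a\}$ and differentiate at $\lambda=0$ in polar coordinates. This gives $\int h^{p-1}\dot h\,d\mu\leq0$, which by \eqref{MA} means
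\[
\int_\Omega(v-u)\Big((|\xi|^2+u^2)^{-b/2}-(|\xi|^2+v^2)^{-b/2}\Big)d\xi\leq0.
\]
In the interior of $\Omega$ we have $u+v>0$, so the integrand is positive wherever $u\neq v$. Hence $K$ is symmetric about $e^\perp$. Since $e$ was arbitrary, $K$ is a body of revolution about the line, and Lemma \ref{revolution} applies.
\end{proof}

\subsection{High dimensions}
The next lemma plays \eqref{HI} against an identity which says, roughly, that $h^{-2}Y$ has mean zero. The weight has to be truncated, since the origin may be very close to $\partial K$. In this subsection $C$ denotes constants that depend only on $\eta$.

\begin{lemma}\label{truncated}
Let $p>-1$, $0\leq b\leq1-\eta$ and $\delta:=1-p-b\geq\eta>0$. Let $K$ be a dilate of a non-spherical solution, normalized by $\E r=1$. Then $\E Y=\zeta w$ with $\zeta>0$ and $|w|=1$, and the following hold.
\begin{enumerate}
\item $\E x_w^2\leq(p+1)/n$.
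\item If $\PP(h\leq1/C)\geq1/2$, then $\zeta\geq1/C$.
\item For $0<\ep<1$ and $m:=\max\{h,\ep\}^{-2}$,
\end{enumerate}
\begin{equation}\label{master}
\eta\,\E m\leq4\sqrt{\frac{p+1}{n}\E m^2}+C\Big(\frac n{\zeta^2}+\frac1{\ep\zeta}\Big)\E\big(r^{-b}\one_{h\leq\ep}\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{HI}, $\zeta>0$ and $Y=\zeta(w+e)$ with $\E|e|^2\leq(p+1)/n\leq 1$. Since $Y\perp x$, we have $|x_w|\leq|e|$. This gives (1).

By \eqref{moments}, $\PP(r<\varrho)\leq1/4$ for an absolute constant $\varrho\in(0,1)$. Where $r\geq\varrho$ and $h\leq\varrho/2$, we have $|Y|=r^{1-b}\sqrt{1-c^2}\geq\varrho/2$. Now (2) follows from $\E|Y|^2\leq2\zeta^2$.

We turn to (3). The point $\E(r^{-b}X)/\E r^{-b}$ lies in $K$. So \eqref{HI} and \eqref{moments} give
\begin{equation}\label{onesided}
x_w\leq Ch/\zeta\quad\text{on }\Sn.
\end{equation}
Let $\psi(r)=\max\{r,\ep\}^{-b}$ and
\[
\chi(h)=\begin{cases}h^{p-1},&h>\ep,\\ \ep^{p-1}+\delta\ep^{-2}\int_h^\ep z^p\,dz,&h\leq\ep.\end{cases}
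\]
Integration by parts gives $n\int\chi x_w\,d\mu=\int\chi'\langle\bn h,w\rangle d\mu$, that is,
\[
\E\big(-\chi'h^{-p}Y_w+n\chi h^{-p}r^{-b}x_w\big)=0.
\]
The field $z\mapsto(n\psi+|z|\psi')w-\psi'z_wz/|z|$ on $\Rn$, with $\psi=\psi(|z|)$, is divergence-free. Its flux through $\partial K$ vanishes, and this yields, after smoothing $\psi$ and passing to the limit,
\[
\E\Big(\big(n-b(1-c^2)\one_{r>\ep}\big)\frac{\psi x_w}{h}+b\one_{r>\ep}\frac{Y_w}{r^2}\Big)=0.
\]
Let $\mathcal I$ be the first integrand minus the second, so that $\E\mathcal I=0$.

Where $h>\ep$,
\[
\mathcal I=\Big(\frac{1-p}{h^2}-\frac b{r^2}\Big)Y_w+b(1-c^2)\frac{x_w}{r^bh}\geq\zeta m(\delta-4|e|).
\]
Here we used $(1-c^2)r^{-b}h^{-1}\leq|Y|h^{-2}$ and $|Y||x_w|\leq2\zeta|e|$.

Where $h\leq\ep$, we have $-\chi'h^{-p}Y_w=\delta mY_w\geq\zeta m(\delta-2|e|)$ and $\one_{r>\ep}|Y|r^{-2}\leq r^{-b}/\ep$. The rest of $\mathcal I$ is
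\[
\mathcal R=x_w\Big(n\chi h^{-p}r^{-b}-\big(n-b(1-c^2)\one_{r>\ep}\big)\frac\psi h\Big).
\]
If $x_w>0$, then $\mathcal R\geq-Cnr^{-b}/\zeta$ by \eqref{onesided}. If $x_w\leq0$, put $\Lambda=(\ep/h)^\delta\geq1$. We have
\[
\chi\leq\ep^{p-1}(1+\log\Lambda),\qquad h^{p-1}r^b\psi\geq h^{p-1}(h/\ep)^b=\ep^{p-1}\Lambda,
\]
and therefore
\[
\mathcal R\geq|x_w|\frac\psi h\Big(n-1-n\frac{1+\log\Lambda}{\Lambda}\Big).
\]
This is non-negative if $\Lambda\geq6$. If $\Lambda<6$, then $h\geq\ep/C$ and $\mathcal R\geq-\psi/h\geq-Cr^{-b}/\ep$. Altogether,
\[
\mathcal I\geq\zeta m(\delta-4|e|)-C\Big(\frac n\zeta+\frac1\ep\Big)r^{-b}\one_{h\leq\ep}.
\]
Now \eqref{master} follows by taking expectations and using the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (2)]
By the theorem of Hu and Ivaki we may assume $p>-1$. Suppose that non-spherical solutions exist for arbitrarily large $n$, and normalize them as in Lemma \ref{truncated}. We will choose $\ep$ so that the right-hand side of \eqref{master} is $o(\E m)$ as $n\to\infty$, which is absurd. Put $\tau=n^{-1/2}\log n$.

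\emph{Case A: $\PP(h\leq\tau)\geq1/2$.} Take $\ep=n^{-2/3}$. Then $\zeta\geq1/C$ and $\E m\geq n/(2\log^2n)$. The first term in \eqref{master} is $o(\E m)$, because $\E m^2\leq n^{4/3}\E m$. For the second term, we distinguish whether $r\geq n^{-1/6}$ or not, and use \eqref{moments} with $\gamma=1-\eta/2$:
\[
n\,\E\big(r^{-b}\one_{h\leq\ep}\big)\leq n^{7/6}\ep^2\,\E m+Cn^{1-\eta/12}=o(\E m).
\]

\emph{Case B: $\PP(h>\tau)\geq1/2$.} Call a quantity \emph{negligible} if it decays faster than every power of $n$. Let
\[
G=\{h>\tau,\ r\leq4\},\qquad F=\{h\leq\tau/2\},\qquad M=\int h^pr^bd\mu.
\]
Then $\PP(G)\geq1/4$. By \eqref{moments}, $n^{-C}\leq h^pr^b\leq n^C$ on $\{h\geq n^{-2}\}$. This set contains $G$, and its $\mu$-measure is at least $1/4$, since $K$ contains a point $X_0$ with $|X_0|\geq1$. Hence $n^{-C}\leq M\leq n^C$ and $\mu(G)\geq n^{-C}$. For $x\in G$ and $x'\in\Sn$ we have
\[
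h(x')\geq\langle X(x),x'\rangle\geq\tau-4|x-x'|.
\]
So $F$ and $G$ are at distance at least $\tau/8$. L\'evy's concentration inequality gives $\min\{\mu(F),\mu(G)\}\leq2\exp(-n\tau^2/C)$, and thus $\mu(F)$ is negligible.

We claim that $\PP(F)$ is negligible too. If $K$ were within distance $n^{-2}$ of the line $\mathbb RX_0$, then by \eqref{moments} $F$ would contain the band $\{|\langle x,X_0\rangle|\leq n^{-2}|X_0|\}$, whose measure is not negligible. Hence $K$ contains a triangle, and so a two-dimensional disc, of inradius at least $n^{-C}$. By \eqref{centroid}, $\tilde h\geq n^{-C}|\Pi x|$, where $\Pi$ is the orthogonal projection onto a two-dimensional subspace. Therefore $\int\tilde h^{-3/2}d\mu\leq n^C$. On $F\cap\{h\geq\lambda\tilde h\}$ we have $h^pr^b\leq Cn/(\lambda\tilde h)$. So \eqref{centroid} and H\"older's inequality give
\[
\PP(F)\leq\lambda+n^C\lambda^{-1}\mu(F)^{1/3}\quad\forall\lambda>0,
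\]
and the claim follows. By \eqref{moments} and H\"older's inequality, $\E(r^{-b}\one_F)$ is also negligible.

Now take $\ep=n^{-2}$. We have $\E m\geq\frac14\PP(r\leq2)\geq\frac18$ and
\[
\E m^2\leq4\tau^{-2}\E m+n^8\PP(F).
\]
So the first term in \eqref{master} is $o(\E m)$. The second term vanishes unless $h(v)\leq\ep$ for some $v\in\Sn$. In that case, on $\{x_v\geq1/n\}\setminus F$ we have
\[
\ep\geq\langle X,v\rangle\geq\frac\tau{2n}-|\bn h|,
\]
and hence $|Y|\geq n^{-C}$. This set has probability at least $n^{-C}$, and $\E|Y|^2\leq2\zeta^2$. Thus $\zeta\geq n^{-C}$, and the second term in \eqref{master} is negligible.
\end{proof}

\subsection{The exponent $q$ close to $n+1$}
As in \cite{BCLS25}, we argue by compactness. The new difficulties are the endpoints $p=-1$ and $p=1$. The reflection argument in Step 2 is of the kind used for entropy points in \cite{AGN16}.

\begin{proof}[Proof of Theorem \ref{main}, case (3)]
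Fix $n$ and suppose that no $\ep_0$ works. In view of the theorem of Hu and Ivaki, there are non-spherical solutions $K_i$ with
\[
0\leq b_i\to0,\qquad -1<p_i\leq1-b_i,\qquad p_i<1,\qquad p_i\to p\in[-1,1].
\]
We pass to subsequences without further mention.

\emph{Step 1: $p>-1$.} Suppose $p=-1$, and apply Lemma \ref{truncated} with $\eta=1/2$. By part (1), $\PP$ concentrates in ever thinner bands around $w^\perp$. For fixed $\ep$, the density $d\PP/d\mu$ is uniformly bounded on $\{h>\ep\}$, since $1\leq\max r\leq5(n+1)$. Therefore $\PP(h\leq\ep)\to1$ for every $\ep$, and $\zeta\geq1/C$ by part (2). In the limit, \eqref{master} becomes $\ep^{-2}\leq C(n+\ep^{-1})$, which is false for small $\ep$.

\emph{Step 2: the limit body.} Let $L_i=K_i/R_i$, where $R_i=\max h_{K_i}$. In this step $h_i,\tilde h_i,r_i$ refer to $L_i$, so that $h_i\leq r_i\leq1$. We may assume that $L_i$ converges to a compact convex set $L\ni0$, and that $\tilde h_i\to\tilde h=h_L-\langle z_0,\cdot\rangle$ with $z_0\in L$. The function $\sigma_n$ of $L_i$ is $R_i^{p_i-q_i}f_i$, where
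\[
f_i:=h_i^{p_i-1}r_i^{b_i}\geq h_i^{p_i-1+b_i}\geq1.
\]
Put $f=h_L^{p-1}$, understood as $f\equiv1$ if $p=1$. Then $\liminf f_i\geq f$. By \eqref{closed},
\[
M_i:=\int h_if_i\,d\mu=\int(h_i-x_z)f_i\,d\mu\quad\forall z\in\Rn.
\]
Fix $\gamma\in(0,1)$ with $p_i\geq-\gamma$. By \eqref{centroid}, for every Borel set $F$ and $\lambda\in(0,1)$,
\[
\int_Fh_if_i\,d\mu\leq\lambda M_i+\int_F(\lambda\tilde h_i)^{-\gamma}d\mu.
\]
Moreover $\tilde h_i\geq|x_{v_i}|/(n+2)$ for some unit vectors $v_i$. Thus $M_i$ is bounded, the functions $h_if_i$ are uniformly integrable, and $\tilde h>0$ a.e. By Fatou's lemma $\tilde hf$ is integrable, so $h_L>0$ a.e.\ if $p<1$. In all cases $h_if_i\to h_Lf$ a.e., and
\[
M_i\to M:=\int h_Lf\,d\mu>0.
\]

For $z\in L$, Fatou's lemma gives $\int(h_L-x_z)f\,d\mu\leq M$. So $x_zf$ is integrable and $\int x_zf\,d\mu\geq0$. Define $v\in\operatorname{span}L$ by $\langle v,z\rangle=\int x_zf\,d\mu$. Then $\langle v,\cdot\rangle\geq0$ on $L$.

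Suppose that $e\in\operatorname{span}L$ is any unit vector with $\langle e,\cdot\rangle\geq0$ on $L$. Then $h_L(x)\geq h_L(x-2x_ee)$ for $x_e\geq0$, with strict inequality near $x=e$. Hence $\langle v,e\rangle\leq0$, strictly if $p<1$. The choice $e=v/|v|$ shows that $v=0$. For $p<1$ it then follows that no such $e$ exists, that is, the origin is in the relative interior of $L$.

Since $v=0$, we have $\int\tilde h_if_i\,d\mu\to\int\tilde hf\,d\mu$. Together with $\liminf\tilde h_if_i\geq\tilde hf$ a.e., this gives $\tilde h_if_i\to\tilde hf$ in $L^1$. Let $\varrho_i$ be the inradius of $L_i$. Volume is at most inradius times surface area, so
\[
M_i\leq(n+1)\int\frac{\varrho_i}{\tilde h_i}\,\tilde h_if_i\,d\mu.
\]
By \eqref{centroid}, $\varrho_i/\tilde h_i\leq n+2$. If $\varrho_i\to0$, the right-hand side would tend to zero. Hence $L$ has interior points, $\tilde h>0$ everywhere, and $f_i\to f$ in $L^1$. The volume of $L_i$ is a fixed multiple of $R_i^{p_i-q_i}M_i$, so $R_i$ has a positive, finite limit. We conclude that $K_i$ converges to a convex body $K$ whose surface area measure is $|\Sn|h_K^{p-1}d\mu$, and that $h_K>0$ if $p<1$.

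\emph{Step 3: $K$ is the unit ball centred at the origin.} If $p<1$, then $K$ is smooth with positive curvature by Caffarelli's regularity theory \cite{Caf90a,Caf90b,Caf91}, and the assertion is the theorem of \cite{BCD17}.

If $p=1$, Minkowski's uniqueness theorem gives $h:=h_K=1+x_z$ with $|z|\leq1$. Suppose $z\neq0$. From now on $h_i,r_i$ refer to $K_i$. By convexity, $h_i\to h$ in $C^1$. We may assume $b_i/(1-p_i)\to\kappa\in[0,1]$. The functions
\[
H_i=\frac{h_i^{p_i-1}r_i^{b_i}-1}{1-p_i}\geq-\Big(1-\frac{b_i}{1-p_i}\Big)\log h_i
\]
are uniformly bounded below. On $\{h>0\}$ they converge locally uniformly to
\[
H=\kappa\log\frac rh-(1-\kappa)\log h.
\]
By \eqref{closed}, $\int x_zH_i\,d\mu=0$. Using uniform convergence on $\{x_z\geq0\}$ and Fatou's lemma on $\{x_z<0\}$, we get $\int x_zH\,d\mu\geq0$. However, for almost every $x$ with $x_z>0$ we have $h(x)>h(-x)$ and $|\bn h(x)|=|\bn h(-x)|\neq0$. So $H(x)<H(-x)$, a contradiction.

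\emph{Step 4: symmetry.} We now know that $h_i\to1$ in $C^1$. By Caffarelli's $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates, the convergence holds in $C^2$. Let $\iota$ be the reflection in a line through the origin that contains $\int h_ix\,d\mu$. Then $\varphi=h_i-h_i\circ\iota$ is orthogonal to the constant and the linear functions. Subtracting the equations of $h_i$ and $h_i\circ\iota$, we obtain
\[
\|\bar\Delta\varphi+(q_i-p_i)\varphi\|_{L^2}\leq o(1)\|\varphi\|_{W^{2,2}}.
\]
Here $n\leq q_i-p_i\leq n+2$, while the remaining eigenvalues of $-\bar\Delta$ are at least $2(n+1)$. Thus $\varphi=0$ for large $i$. By Theorem \ref{sym}, $K_i$ is the unit ball, contrary to our assumption.
\end{proof}

\section{Non-uniqueness}
We use the construction of Crandall and Rabinowitz \cite{CR71}. The uniqueness theorems determine the direction of the bifurcating branch.

\begin{proof}[Proof of Theorem \ref{bif}]
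In terms of $t=\log h$, $P=\bn t$ and $\lambda=q-p$, equation \eqref{MA} is $\mathcal F(t;p,\lambda)=0$, where
\[
\mathcal F=\log\det(I+\bn^2t+P\otimes P)+\lambda t-\frac{n+1-p-\lambda}{2}\log(1+|P|^2).
\]
We restrict to functions that depend only on $x_{n+1}$. Then $\mathcal F$ is a smooth map from a neighbourhood of $0$ in $C^{2,\alpha}$ to $C^\alpha$. It vanishes at $t=0$, where its linearization is $\bar\Delta+\lambda$. For $v\perp x_{n+1}$, the map
\[
(\epsilon,p,v,\lambda)\mapsto\epsilon^{-1}\mathcal F\big(\epsilon(x_{n+1}+v);p,\lambda\big)
\]
extends smoothly to $\epsilon=0$ and vanishes at $(0,p,0,n)$. Its derivative in $(v,\lambda)$ at that point is the isomorphism
\[
(\dot v,\dot\lambda)\mapsto(\bar\Delta+n)\dot v+\dot\lambda x_{n+1}.
\]
By the implicit function theorem, for $0<\epsilon\leq\epsilon_1$ and $|p-p_0|\leq\epsilon_1$ there is a non-spherical solution with $q-p=\lambda(\epsilon,p)$. It is smooth by elliptic regularity. The function $\lambda$ is continuous, and $\lambda(0,p)=n$.

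Take $\epsilon_1$ small. If $-n-1<p_0<1$, then Theorem \ref{sym} forces $\lambda(\epsilon,p)<n$ for $\epsilon>0$. If $p_0\notin[-n-1,1]$, then case (1) of Theorem \ref{main} forces $\lambda(\epsilon,p)>n$. In both cases $|\lambda(\epsilon_1,p)-n|$ has a positive lower bound for $|p-p_0|\leq\epsilon_1$. The intermediate value theorem in $\epsilon$ completes the proof.
\end{proof}

\end{document}
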